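# A short proof of Bernard's conservation laws and conservative Willmore system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernard derived three conservation laws for an arbitrary surface in $\mathbb R^m$ from the symmetries of the Willmore energy. He then turned the inhomogeneous Willmore equation into a second-order system for the immersion $\Phi$ and two potentials $S,R$. We give a short proof of both results, in every codimension and in arbitrary coordinates. In the Clifford algebra of $\mathbb R^m$, the sum of the dilation and rotation currents is a left multiple of $d\Phi$, so it satisfies the same Cauchy–Riemann equation as $d\Phi$. The system for $S$ and $R$ is the divergence of that equation. We also correct three signs in the original statement.

## 1. Statements

Let $\Phi:\Sigma\to\mathbb R^m$ be a smooth immersion of an oriented surface, with induced metric $g$, area element $dA$ and Laplacian $\Delta=\nabla_j\nabla^j$. Write
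$$\Phi_j=\partial_j\Phi,\qquad h_{jk}=\nabla_j\nabla_k\Phi,\qquad H=\tfrac12\Delta\Phi,\qquad \eta^{jk}=|g|^{-1/2}\epsilon^{jk},$$
where $\epsilon$ is the Levi-Civita symbol, $\epsilon^{12}=1$. Indices are raised with $g$. Let $\pi_\perp$ be the normal projection and $\Delta_\perp H=\pi_\perp\nabla_j\pi_\perp\nabla^jH$. Set
$$W=\Delta_\perp H+(H\cdot h^{jk})h_{jk}-2|H|^2H,\qquad T^j=\nabla^jH-2\pi_\perp\nabla^jH+|H|^2\Phi^j .$$

**Theorem A.** *The Noether identities of the energy $\int|H|^2dA$ for translations, rotations and dilations are, respectively,*
$$\nabla_jT^j=-W,\qquad \nabla_j(T^j\wedge\Phi+H\wedge\Phi^j)=-W\wedge\Phi,\qquad \nabla_j(T^j\cdot\Phi)=-W\cdot\Phi. \tag{1}$$
*They hold for every $\Phi$. In particular, $\Phi$ is Willmore if and only if $\nabla_jT^j=0$.*

Let $\tau=e_1\wedge e_2$, where $e_1,e_2\in\mathbb R^m$ is an oriented orthonormal basis of the tangent plane. This is the Hodge dual of the Gauss map, written $\star\vec n$ in [B]. The contraction $\bullet$ of a 2-vector with a vector or a 2-vector is the bilinear operation given by
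$$(a\wedge b)\bullet v=(a\cdot v)b-(b\cdot v)a,\qquad A\bullet(u\wedge v)=(A\bullet u)\wedge v+u\wedge(A\bullet v).$$

**Theorem B.** *Let $\Sigma$ be the unit disk, and let $V,X,Y$ be any solutions of*
$$\Delta V=-W,\qquad \Delta X=\nabla^jV\wedge\Phi_j,\qquad \Delta Y=\nabla^jV\cdot\Phi_j. \tag{2}$$
*Then there are $S:\Sigma\to\mathbb R$ and $R:\Sigma\to\Lambda^2\mathbb R^m$ such that*
$$\Delta S=\eta^{jk}\,\partial_j\tau\cdot\partial_kR-\nabla_j(\tau\cdot\nabla^jX), \tag{3}$$
$$\Delta R=-\eta^{jk}\big(\partial_j\tau\,\partial_kS+\partial_j\tau\bullet\partial_kR\big)+\nabla_j\big(\tau\nabla^jY+\tau\bullet\nabla^jX\big), \tag{4}$$
$$\Delta\Phi=\eta^{jk}\big(\partial_jS\,\Phi_k+\partial_jR\bullet\Phi_k\big)+\nabla^jY\,\Phi_j+\nabla^jX\bullet\Phi_j. \tag{5}$$

These are the two main theorems of Bernard [B], with the same hypotheses and the same potentials $S,R$. The arXiv text of [B] prints the opposite sign on the $X$-term of (3) and on the $\eta$-terms of (4) and (5). Section 5 shows that the statement with those signs is false, so a correction is necessary. Section 6 proves the extension to $W^{2,2}\cap W^{1,\infty}$ immersions that [B] mentions in a footnote.

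## 2. Earlier proofs and what is new

For $W=0$, the conservation laws and the system are due to Rivière [R], who computed in conformal coordinates. Capovilla and Guven [CG] had applied Noether's theorem to membranes in $\mathbb R^3$.

Bernard [B] treats general $W$, $m$ and $g$. He splits variations into tangential and normal parts, applies the Codazzi equation, and computes each current in a normal frame. He then constructs $R$ and $S$ separately and derives the system from three separate multivector computations. The later paper [BWW] quotes this result.

There are several other derivations in related settings:

- Mondino and Rivière [MR] use complex notation in conformal coordinates.
- Marque [Ma] relates the conservation laws to the conformal Gauss map in codimension one.
- Scharrer and West [SW, Appendix B] treat conformally parametrized constrained Willmore surfaces in $\mathbb R^3$.
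- Lan, Martino and Rivière [LMR, Section V] give the most streamlined account I know. They use differential forms and need no conformal coordinates, but treat $m=3$ and $W=0$, using the cross product.

**The new contribution is the proof of Theorem B.** Its two currents are combined into the single product
$$J=(L\tau-H)\,d\Phi,$$
where $L$ is the potential of the translation law. The relations between $dS$ and $dR$, previously checked by expanding contractions or cross products, then follow from associativity. Higher codimension and the inhomogeneous terms require no extra work. I have not found this argument in the literature.

Two ingredients are borrowed. Writing conformality as multiplication of $d\Phi$ by the Gauss map comes from quaternionic surface theory [BFLPP]; see [Mo] for a Clifford version. Varying $\Phi$ without splitting the variation is also a known device; see [LMR] and [L]. Here it proves Theorem A without the Codazzi equation or normal frames. No result from these papers is assumed below.

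## 3. Proof of Theorem A

Differentiating $H\cdot\Phi_k=0$ shows that the tangential part of $\nabla^jH$ is $-(H\cdot h^{jk})\Phi_k$. Hence
$$\begin{aligned}T^j&=-\nabla^jH-2(H\cdot h^{jk})\Phi_k+|H|^2\Phi^j\\ &=-\pi_\perp\nabla^jH-(H\cdot h^{jk})\Phi_k+|H|^2\Phi^j.\end{aligned} \tag{6}$$

Vary $\Phi$ with an arbitrary velocity $w:\Sigma\to\mathbb R^m$. From $g_{jk}=\Phi_j\cdot\Phi_k$ and $h_{jk}=\partial_j\partial_k\Phi-\Gamma^l_{jk}\Phi_l$ we get
$$\delta g^{jk}=-\Phi^j\cdot\nabla^kw-\Phi^k\cdot\nabla^jw,\qquad \delta\, dA=(\Phi^j\cdot\nabla_jw)\,dA,\qquad H\cdot\delta h_{jk}=H\cdot\nabla_j\nabla_kw .$$
Thus
$$\delta|H|^2=H\cdot\delta(g^{jk}h_{jk})=H\cdot\Delta w-2(H\cdot h^{jk})\,\Phi_k\cdot\nabla_jw,$$
and the first line of (6) gives
$$\delta(|H|^2dA)=\big[\,T^j\cdot\nabla_jw+\nabla_j(H\cdot\nabla^jw)\,\big]\,dA. \tag{7}$$

A compactly supported tangential $w$ generates reparametrizations, which preserve the energy. Integrating (7) for such $w$ shows that $\nabla_jT^j$ is normal. By the second line of (6), its normal part is
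$$-\Delta_\perp H-(H\cdot h^{jk})h_{jk}+2|H|^2H=-W.$$
So $\nabla_jT^j=-W$, and (7) becomes Noether's formula
$$\delta(|H|^2dA)=\big[\,W\cdot w+\nabla_j(T^j\cdot w+H\cdot\nabla^jw)\,\big]\,dA. \tag{8}$$
In particular, $\Phi$ is critical exactly when $W=0$, that is, when $\nabla_jT^j=0$.

The left side of (8) vanishes for translations, rotations and dilations. Constant $w$ gives the first law in (1). The rotations $w=A\bullet\Phi$, with $A\in\Lambda^2\mathbb R^m$ constant, give the second, because $u\cdot(A\bullet v)=-A\cdot(u\wedge v)$. The dilation $w=\Phi$ gives the third, because $H\cdot\Phi^j=0$. ∎

## 4. Proof of Theorem B

### Notation

Juxtaposition now denotes the Clifford product on $\Lambda\mathbb R^m$. This is the associative product in which $v^2=|v|^2$ for each vector $v$, and a product of mutually orthogonal vectors equals their wedge product. For vectors $u,v$ and 2-vectors $A,B$,
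$$uv=u\cdot v+u\wedge v,\qquad vA=A\bullet v+v\wedge A,\qquad BA=-A\cdot B+A\bullet B+A\wedge B. \tag{9}$$
These standard rules are checked on an orthonormal basis $(b_i)$. For $A=b_1b_2$, right multiplication by $A$ sends
$$b_1\mapsto b_2,\quad b_3\mapsto b_3b_1b_2,\quad b_1b_2\mapsto-1,\quad b_1b_3\mapsto b_2b_3,\quad b_3b_4\mapsto b_1b_2b_3b_4,$$
and up to relabelling these are all the cases.

For $\Lambda\mathbb R^m$-valued 1-forms, write $\operatorname{div}\alpha=\nabla_j\alpha^j$ and $\langle\alpha,\beta\rangle=\alpha^j\beta_j$, keeping the order of the factors. Let $*$ be the Hodge star of $\Sigma$. In an oriented orthonormal frame, $*(\alpha_1,\alpha_2)=(-\alpha_2,\alpha_1)$. Thus
$$**=-1,\qquad \langle *\alpha,\beta\rangle=-\langle\alpha,*\beta\rangle=\eta^{jk}\alpha_j\beta_k .$$
By the Poincaré lemma, a 1-form on the disk is divergence-free if and only if it equals $*df$ for some $f$.

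In such a frame $d\Phi=(e_1,e_2)$ and $\tau=e_1e_2$. This gives the Cauchy–Riemann equation
$$*d\Phi=(-e_2,e_1)=\tau\,d\Phi=-d\Phi\,\tau. \tag{10}$$

### Step 1: the potential

Put $Z=Y+X$, so that $\Delta Z=\langle dV,d\Phi\rangle$ by (2) and (9). The last two laws in (1) add up to $\operatorname{div}(T\Phi+H\,d\Phi)=-W\Phi$. By the first law, this means
$$\langle T,d\Phi\rangle+\operatorname{div}(H\,d\Phi)=0. \tag{11}$$
Since $\operatorname{div}(T-dV)=0$, there is $L:\Sigma\to\mathbb R^m$ with $T=dV+*dL$. Define
$$J=L\,{*d\Phi}-H\,d\Phi,$$
which takes values in $\mathbb R\oplus\Lambda^2\mathbb R^m$. By (11),
$$\operatorname{div}J=-\langle *dL,d\Phi\rangle+\langle T,d\Phi\rangle=\langle dV,d\Phi\rangle=\Delta Z .$$
So there is $Q=S+R$, with $S$ scalar and $R$ a 2-vector, such that
$$J=dZ+*dQ. \tag{12}$$

### Step 2: the equations for $S$ and $R$

By (10), $J=(L\tau-H)\,d\Phi$. Multiplying $*d\Phi=-d\Phi\,\tau$ on the left by $L\tau-H$ gives
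$$\boxed{\,*J=-J\tau\,}.$$
By (12), this reads $dQ=*dZ+(*dQ+dZ)\tau$. Its divergence is
$$\Delta Q=\eta^{jk}\,\partial_jQ\,\partial_k\tau+\nabla_j(\nabla^jZ\,\tau). \tag{13}$$
By (9) and the antisymmetry of $\eta$, the scalar part of (13) is (3) and its 2-vector part is (4).

### Step 3: the equation for $\Phi$

Normal vectors anticommute with $e_1$ and $e_2$, and $e_2ve_1-e_1ve_2$ vanishes for $v=e_1,e_2$. Therefore
$$\langle d\Phi,J\rangle=(e_2Le_1-e_1Le_2)-(e_1He_1+e_2He_2)=2L\wedge\tau+2H .$$
The vector part of this is $2H=\Delta\Phi$. On the other hand, (12) gives
$$\langle d\Phi,J\rangle=\eta^{jk}\,\Phi_k\,\partial_jQ+\Phi_j\nabla^jZ,$$
whose vector part is the right side of (5), by (9). ∎

Both theorems are now proved. The remaining two sections are complements.

## 5. The signs

The scalar and 2-vector parts of (12) are
$$\eta^{kj}L\cdot\Phi_k=\nabla^jY+\eta^{kj}\partial_kS,\qquad \eta^{kj}L\wedge\Phi_k-H\wedge\Phi^j=\nabla^jX+\eta^{kj}\partial_kR .$$
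These are exactly the definitions of $S$ and $R$ in [B]. When $m=3$ and $V,X,Y$ vanish, our signs agree with those in the introduction of [LMR].

With the signs printed in [B], there need not be any solution $S,R$. Take the flat disk $\Phi=xe_1+ye_2$, for which $W=0$ and $\tau$ is constant. The maps
$$V=2xy\,e_2,\qquad X=-\tfrac13y^3\,\tau,\qquad Y=\tfrac13x^3$$
solve (2). The printed system becomes
$$\Delta S=-2y,\qquad \Delta R=2x\,\tau,\qquad S_xe_2-S_ye_1+R_x\bullet e_2-R_y\bullet e_1=(x^2+y^2)e_1 .$$
Apply $\Delta$ to the third equation and use the first two. The left side gives $2e_1+2\tau\bullet e_2=0$, while the right side gives $4e_1$. This is a contradiction. In contrast, (3)–(5) are solved by $S=y^3/3$ and $R=x^3\tau/3$.

## 6. Weak immersions

Let $\Phi\in W^{2,2}\cap W^{1,\infty}$ on the disk, with $g$ uniformly positive definite. Then $h,H\in L^2$. The components of $d\Phi$, $\tau$, $\pi_\perp$, $g^{\pm1}$ and $|g|^{\pm1/2}$ lie in the algebra $\mathcal A=W^{1,2}\cap L^\infty$.

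Let $\mathcal E$ be the space of distributions $u=f+\partial_kF^k$ with $f\in L^1_{\rm loc}$ and $F^k\in L^2_{\rm loc}$. For $a\in\mathcal A$ put
$$au=af-F^k\partial_ka+\partial_k(aF^k). \tag{14}$$
This is the distributional limit of $a_\varepsilon u$, where $a_\varepsilon$ is a mollification of $a$. It is therefore independent of the representation of $u$, and it makes $\mathcal E$ an $\mathcal A$-module. In particular, $T^j\in\mathcal E$ and (6) holds.

Read every equation containing a divergence after multiplication by $|g|^{1/2}$. As usual at this regularity, $W$ is defined by its divergence form, $|g|^{1/2}W=-\partial_j(|g|^{1/2}T^j)$.

**Proposition.** *If $V,X,Y\in W^{1,1}_{\rm loc}$ solve (2), then (3)–(5) hold in distributions for some $S,R\in W^{1,1}_{\rm loc}$. The Jacobians in (3) and (4) are read in divergence form, as the scalar and 2-vector parts of $\partial_k(\epsilon^{jk}\partial_jQ\,\tau)$, where $Q=S+R$.*

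*Proof.* Three points in Step 1 need justification.

First, (11) still holds. By (14), its left side is $(T^j+\nabla^jH)\Phi_j+2|H|^2$. By (6) and the symmetry of $h$, this equals $-2(H\cdot h^{jk})g_{jk}+4|H|^2=0$.

Second, the Poincaré lemma gives a distribution $L$ with $\partial_kL\in\mathcal E$, and we claim $L\in L^1_{\rm loc}$. The flat Laplacian of $L$ is a sum of first derivatives of $L^1_{\rm loc}$ functions and second derivatives of $L^2_{\rm loc}$ functions. Cut these functions off outside a smaller disk. The Newtonian potential of the resulting sum is locally integrable, by Young's inequality for the first kind of term and Plancherel's theorem for the second. On the smaller disk it differs from $L$ by a harmonic function, which proves the claim.

Third, the rule $\partial_j(\epsilon^{kj}L\,\Phi_k)=\epsilon^{kj}\partial_jL\,\Phi_k$ holds when $\Phi$ is replaced by a mollification. It passes to the limit by dominated convergence on the left and by (14) on the right.

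Hence $J-dZ$ is locally integrable and divergence-free, so (12) holds with $Q\in W^{1,1}_{\rm loc}$. Steps 2 and 3 consist of pointwise algebra, valid almost everywhere, and one divergence, which we take in distributions. ∎
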